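# Proper conflict-free list colouring with Δ+1 colours for large Δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro, Petruševski and Škrekovski conjectured that every connected graph of maximum degree $\Delta\ge3$ has a proper $(\Delta+1)$-colouring in which every neighbourhood contains some colour exactly once. We prove this for all sufficiently large $\Delta$, even for list colouring. More generally, if $\Delta/h$ exceeds an absolute constant, then lists of size $h\Delta+1$ suffice to give every vertex $v$ at least $\min\{h,d(v)\}$ such colours. This proves a conjecture of Chuet, Dai, Ouyang and Pirot. The proof combines greedy protection of uniquely occurring colours with a random process in which newly coloured vertices evict their neighbours.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. Given a partial colouring and a vertex set $A$, a colour is *solitary* on $A$ if it appears on exactly one vertex of $A$. Let $\operatorname{sol}(A)$ be the number of solitary colours on $A$, and $\operatorname{unc}(A)$ the number of uncoloured vertices of $A$.

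A proper colouring is *$h$-conflict-free* if $\operatorname{sol}(N(v))\ge\min\{h,d(v)\}$ for every vertex $v$. Let $\chi^h_{\rm pcf}(G)$ be the least number of colours in such a colouring. The case $h=1$, written $\chi_{\rm pcf}$, was introduced by Fabrici, Lužar, Rindošová and Soták [10].

**Conjecture A** (Caro, Petruševski and Škrekovski [4]). Every connected graph $G$ of maximum degree $\Delta\ge3$ has $\chi_{\rm pcf}(G)\le\Delta+1$.

**Conjecture B** (Chuet, Dai, Ouyang and Pirot [6]). For each $h\ge1$, every graph $G$ of sufficiently large maximum degree $\Delta$ has $\chi^h_{\rm pcf}(G)\le h\Delta+1$.

The list versions of both conjectures are posed in Cranston's survey [7, §5.3].

### Previous results

Conjecture A holds for $\Delta=3$ by a theorem of Liu and Yu [14]. Cho, Choi, Kwon and Park [5] proved $\chi^h_{\rm pcf}\le(h+1)\Delta-1$ for $h\le\Delta-2$. Liu and Reed [12] proved $\chi_{\rm pcf}\le\Delta+O(\Delta^{2/3}\log\Delta)$. For large $\Delta$, the best known results were the following.

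* Chuet, Dai, Ouyang and Pirot [6] proved $\chi^h_{\rm pcf}\le h\Delta+O(h\log\Delta)$. In particular, $\chi_{\rm pcf}\le\Delta+O(\log\Delta)$.
* For list colouring with $h=1$, Cranston and Liu [8] proved that lists of size $\lceil1.6550826\Delta+\sqrt\Delta\rceil$ suffice.
* Liu and Reed [13] found a proper $(\Delta+1)$-colouring with $\operatorname{sol}(N(v))\ge d(v)-\frac{8000}{8001}\Delta$ for every $v$. This gives Conjecture A when the minimum degree exceeds $\frac{8000}{8001}\Delta$.

### New results

**Theorem 1.** There is an absolute constant $\Delta_0$ with the following property. Let $h\ge1$ and $\Delta\ge\Delta_0h$ be integers. Let $G$ have maximum degree at most $\Delta$, and give each vertex a list of $h\Delta+1$ colours. Then $G$ has a proper $h$-conflict-free colouring from these lists.

This proves Conjecture B, and it proves Conjecture A for $\Delta\ge\Delta_0$, both in their list forms. The bound is attained by $K_{\Delta+1}$ when $h=1$, and for infinitely many $\Delta$ for each fixed $h$ [9].

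For large $\Delta$, Theorem 1 also proves the conjecture of [3] that the odd chromatic number is at most $\Delta+1$. (An odd colouring is a proper colouring in which every nonempty neighbourhood contains some colour an odd number of times.) The best previous bound there was $\Delta+O(\log\Delta)$ [9].

Our constant $\Delta_0$ is very large, and we do not settle Conjecture A for $4\le\Delta<\Delta_0$.

**Theorem 2.** For every $\varepsilon>0$ there is $C'$ with the following property. Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and give each vertex a list of $\Delta+1$ colours. Then $G$ has a proper colouring from these lists in which
$$\operatorname{sol}(N(v))\ge(\tfrac15-\varepsilon)\,d(v)\quad\text{whenever } d(v)\ge C'\log\Delta.$$

For regular graphs this improves the constant $1/8001$ of [13] to $1/5-o(1)$. No constant above $1/e$ is possible [13].

Following work of Kamyczura and Przybyło [11], Chuet et al. [6] also considered graphs of minimum degree $\delta$ with $c_1\log\Delta\le h\le c_2\delta$, for suitable constants $c_1,c_2$. They proved $\chi^h_{\rm pcf}\le\Delta+O(\sqrt{h\Delta})$ and conjectured $\Delta+O(h)$. Theorem 2 proves this conjecture with the bound $\Delta+1$.

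### Method

Bodlaender, Kolay and Pieterse [2] colour a graph of treewidth $w$ conflict-free with $2w+1$ colours by a greedy rule. Each vertex records a colour that is solitary on its neighbourhood, and *protects* it from neighbours coloured later. A related argument for hypergraphs is due to Pach and Tardos [16].

Under this rule a vertex forbids two colours: its own and the one it protects. As in [6], we halve this cost by colouring the vertices of large degree first, while only the vertices of small degree protect colours. This can use up all $\Delta+1$ colours, so nothing is left to protect the large neighbourhoods.

We therefore start the greedy rule from a partial colouring in which large neighbourhoods need no protection, because they have more solitary colours than uncoloured vertices. This criterion is also used in [13]. The new ingredient is the process that produces such a colouring.

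In each round, every uncoloured vertex draws a colour from its *whole* list and evicts any neighbour holding that colour, much as in cuckoo hashing [17]. If the uncoloured fraction is $x$, it becomes at most about $1-e^{-x}<x$. It can therefore be driven down to any small constant and held there.

Suppose a large neighbourhood $A$ then has $\sigma|A|$ solitary colours. One round creates at least about $x(1-\sigma)|A|/2$ solitary colours and destroys at most about $2x\sigma|A|$. These rates balance at $\sigma=1/5$, however small $x$ is. Only a constant number of rounds is needed, which also lets us control the small neighbourhoods.

## 2. Reduction to a partial colouring

Families of sets may have repeated members.

**Proposition 3.** For every $\varepsilon\in(0,1/5)$ there are $C\ge1$, $\gamma\in(0,1/4)$ and $k_0$ such that the following holds for all $k\ge k_0$. Let $H$ be a graph of maximum degree at most $k$, with lists $L(u)$ of size $k$. Let $r,D$ be positive integers with
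$$rD\le k\log^2k,\qquad r^3D\le\gamma k^2. \tag{1}$$
Let $\mathcal A$ and $\mathcal E$ be families of subsets of $V(H)$ such that:

* $C\log k\le|A|\le k$ for every $A\in\mathcal A$, and each vertex lies in at most $k$ members of $\mathcal A$;
* $|E|\le r$ for every $E\in\mathcal E$, and each vertex lies in at most $D$ members of $\mathcal E$.

Then $H$ has a proper partial colouring from its lists such that:

(i) $\operatorname{unc}(A)\le\varepsilon|A|$ and $\operatorname{sol}(A)\ge(\frac15-\varepsilon)|A|$ for every $A\in\mathcal A$;

(ii) every $E\in\mathcal E$ contains at most one pair of vertices with the same colour.

We prove this in Section 4. We will repeatedly use the fact that colouring or uncolouring one vertex decreases $\operatorname{sol}(A)$ by at most one.

### Proof of Theorem 2

We may assume $\varepsilon<1/5$. We may also assume that $\Delta$ is large, since for bounded $\Delta$ a large $C'$ makes the condition on neighbourhoods vacuous.

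Apply Proposition 3 with $\varepsilon/2$, taking $H=G$, $k=\Delta+1$, $r=D=1$ and $\mathcal E=\emptyset$. Let $\mathcal A$ consist of the neighbourhoods of size at least $C\log k$. Extend the partial colouring greedily to a proper colouring of $G$. Each $A\in\mathcal A$ loses at most $\varepsilon|A|/2$ solitary colours. Since $\log k\le2\log\Delta$, it suffices to take $C'\ge 2C$. ∎

### Proof of Theorem 1

Take $C,\gamma,k_0$ from Proposition 3 with $\varepsilon=1/20$. Put
$$k=h\Delta+1,\qquad t=\lceil\max\{10h,\,C\log k\}\rceil,\qquad r=2t,\qquad D=\Delta.$$
For large $\Delta_0$ we have $k\ge k_0$, and either $r=20h$ or $r\le3C\log k$. In the first case $rD\le20k$ and $r^3D\le8000k^2/\Delta_0$. In the second case $rD\le3Ck\log k$ and $r^3D\le27C^3k\log^3k$. So (1) holds if $\Delta_0$ is large enough. As $k\le rD$, it also gives $r^2\le\gamma k$, and hence
$$r(r+1)<k. \tag{2}$$

Let $S$ be the set of vertices of degree at most $r$, and let $B=V(G)\setminus S$. For every vertex $v$ put $E_v=N(v)\cap B$.

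**Step 1: colour most of $B$.** Form $H$ from $G[B]$ by making $E_v$ a clique for every $v\in S$ with $|E_v|\le h+1$. Each $G$-neighbour of a vertex accounts for at most $h$ of its $H$-neighbours, so $H$ has maximum degree at most $h\Delta$. Apply Proposition 3 with
$$\mathcal A=(E_v: v\in B,\ |E_v|\ge t),\qquad \mathcal E=(E_v:v\in S).$$

Call a set $E$ *safe* if at least one of the following holds:

* $\operatorname{sol}(E)\ge h$;
* at most one colour is repeated on $E$, and $\operatorname{sol}(E)+\operatorname{unc}(E)\ge\min\{h,|E|\}$.

Every $E\in\mathcal E$ is now safe. Indeed, if $|E|\le h+1$, then $E$ is a clique of $H$ and has no repeated colour. If $|E|\ge h+2$, then by (ii) at most one colour is repeated and $\operatorname{sol}(E)+\operatorname{unc}(E)\ge|E|-2\ge h$.

**Step 2: finish $B$.** Colour the remaining vertices of $B$ one at a time. At each step, every $v\in S$ protects some colours, as follows.

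* If $\operatorname{sol}(E_v)\ge h$, then $v$ protects $h$ colours that are solitary on $E_v$.
* Otherwise $v$ protects all colours on $E_v$. There are at most $h$ of these, because $E_v$ is safe.

Give the next vertex $u$ a colour from its list that is neither used nor protected by any $G$-neighbour. A neighbour in $B$ forbids at most one colour. A neighbour in $S$ is still uncoloured and forbids at most $h$. So at most $h\Delta<k$ colours are forbidden.

Each $E_v$ with $v\in S$ and $u\in E_v$ stays safe. In the first case it keeps $h$ solitary colours. In the second case an uncoloured vertex receives a new colour, so neither $\operatorname{sol}+\operatorname{unc}$ nor the set of repeated colours changes.

When all of $B$ is coloured, safety and (i) give
$$\operatorname{sol}(E_v)\ge\min\{h,|E_v|\}\qquad(v\in S), \tag{3}$$
$$\operatorname{sol}(E_v)\ge(\tfrac15-\tfrac2{20})|E_v|\ge h\qquad(v\in B,\ |E_v|\ge t). \tag{4}$$

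**Step 3: colour $S$.** Colour the vertices of $S$ one at a time. Now every vertex $v$ of $G$ protects colours. If $v$ has at most $r$ coloured neighbours, it protects all their colours. Otherwise it protects $h$ colours that are solitary on $N(v)$; we check below that these exist.

A vertex of $S$ has at most $r$ neighbours, each of which uses or protects at most $r+1$ colours. By (2), it can avoid all these colours.

While $v$ follows the first rule, each newly coloured neighbour increases $\operatorname{sol}(N(v))$ by one. A vertex $v\in S$ always follows this rule. By (3), it ends with at least
$$\min\{h,|E_v|\}+d(v)-|E_v|\ge\min\{h,d(v)\}$$
solitary colours.

For $v\in B$, consider the first moment of Step 3, possibly its start, at which $v$ has more than $r$ coloured neighbours. If $|E_v|\ge t$, then $\operatorname{sol}(N(v))\ge h$ at that moment by (4). If $|E_v|<t$, then $v$ has gained $r+1-|E_v|>t\ge h$ solitary colours. So the second rule can be applied, and it keeps $\operatorname{sol}(N(v))\ge h$ until the end.

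The final colouring is therefore proper and $h$-conflict-free. ∎

## 3. Probabilistic tools

We use the Lovász Local Lemma [1] in the following form. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none of them occurs.

**Lemma 4.** Let $X$ be a bounded function of finitely many independent trials, such that changing one trial changes $X$ by at most $b$. Suppose every outcome has a *certificate*: a set of at most $m$ trials such that $X$ is at least as large on every outcome agreeing with it on those trials. Then for all $\lambda\ge0$,
$$\Pr(|X-\mathbb EX|\ge\lambda)\le4\exp\!\Big(-\frac{\lambda^2}{200b^2m}\Big).$$

*Proof.* Talagrand's inequality [1, §7.7] gives
$$\Pr(X\le a-\lambda)\Pr(X\ge a)\le e^{-\lambda^2/(4b^2m)}$$
for every $a$. Hence a median $\mu$ satisfies $\Pr(|X-\mu|\ge\lambda)\le4e^{-\lambda^2/(4b^2m)}$. Integrating gives $|\mathbb EX-\mu|\le8b\sqrt m$.

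For $\lambda\ge16b\sqrt m$, the probability in the lemma is therefore at most $4e^{-\lambda^2/(16b^2m)}$. For smaller $\lambda$, the claimed bound exceeds $1$. ∎

Finally, take $n$ independent random colours, each uniform on some set of size $k$. Any $j$ of them are all equal with probability at most $k^{1-j}$, so
$$\Pr(\text{some colour occurs at least }j\text{ times})\le\binom njk^{1-j}\le k\Big(\frac{en}{jk}\Big)^j. \tag{5}$$

## 4. Proof of Proposition 3

Define the following constants, which depend only on $\varepsilon$:
$$x=\frac\varepsilon3,\qquad \eta=\frac{x^2}{48},\qquad T=2\Big\lceil\frac4{x^2}\Big\rceil,\qquad K=6T+9,$$
$$C=\frac{6400\,KT^2(2K+2)^2}{\eta^2},\qquad \gamma=\frac{x}{20T^4}.$$
Throughout, $k$ is sufficiently large in terms of $\varepsilon$.

For $0\le i\le T$ put $x_i=\max\{x,\,1-ix^2/4\}$. Then $x_0=1$ and $x_i\ge x_{i-1}-x^2/4$, and $x_i=x$ for $i\ge T/2$.

Call a pair of distinct vertices *heavy* if it lies in more than $\eta^{-1}\log^2k$ members of $\mathcal E$. By (1), each vertex lies in at most $\eta k$ heavy pairs. Add all heavy pairs to $H$ as edges. From now on $H$ and $N(\cdot)$ refer to this enlarged graph, which has maximum degree at most $(1+\eta)k$.

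### 4.1 The eviction process

For each vertex $u$ and each $i\in\{1,\dots,T\}$, choose $\xi_i(u)$ uniformly from $L(u)$ and $\zeta_i(u)$ uniformly from $[0,1]$. All choices are independent. We call the variables belonging to $u$ its *row*.

Start with the empty colouring $\varphi_0$. Let $U_i$ denote the set of vertices left uncoloured by $\varphi_i$. In round $i$, give each vertex the tentative colour
$$\psi(u)=\begin{cases}\xi_i(u)&\text{if }u\in U_{i-1},\\ \varphi_{i-1}(u)&\text{otherwise.}\end{cases}$$
For a colour $c$ put
$$p(u,c)=(1-1/k)^{|\{z\in N(u)\cap U_{i-1}\,:\,c\in L(z)\}|}.$$
A vertex $u$, whether previously coloured or not, is *dropped* if

(a) some $z\in N(u)\cap U_{i-1}$ has $\xi_i(z)=\psi(u)$, or

(b) $\zeta_i(u)>(1-x_i)/p(u,\psi(u))$.

Rule (b) is an equalising coin flip, a standard device [15]. Let $\varphi_i$ be the restriction of $\psi$ to the vertices that are not dropped.

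Each $\varphi_i$ is proper, by induction. If two adjacent vertices have the same tentative colour, then one of them lies in $U_{i-1}$, so the other is dropped by (a). Note also that any colour that $\varphi_i$ gives to $u$ is one of $\xi_1(u),\dots,\xi_i(u)$.

We now define four kinds of bad events, each of probability at most $10k^{-K}$.

### 4.2 One round on a large set

Let $\mathcal A^*$ consist of $\mathcal A$ together with all neighbourhoods $N(u)$ of size at least $C\log k$. Fix $A\in\mathcal A^*$ and put $n=|A|\le2k$. Let
$$M_A=\begin{cases}2K+2&\text{if }n\le\sqrt k,\\ \lceil\log^2k\rceil&\text{otherwise.}\end{cases}$$
The first bad event, $F(A,i)$, is that some colour occurs at least $M_A$ times among the $\xi_i(u)$ with $u\in A$. By (5), $\Pr(F(A,i))\le k^{-K}$.

Say that $A$ is *ready for round $i$* if both of the following hold:

* $\varphi_{i-1}$ uses each colour at most $(i-1)M_A$ times on $A$;
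* $|N(u)\cap U_{i-1}|\le(x_{i-1}+3\eta)k$ for every $u\in A$.

Let $\alpha_i=\operatorname{unc}(A)/n$ and $\sigma_i=\operatorname{sol}(A)/n$, both measured under $\varphi_i$. The second bad event, $R(A,i)$, is that $A$ is ready for round $i$ but one of the following fails:
$$|\alpha_i-x_i|\le\eta, \tag{6}$$
$$\sigma_i\ge\Big(\sigma_{i-1}+\frac{\alpha_{i-1}(1-\sigma_{i-1})}2\Big)(1-x_i-\alpha_{i-1})-\eta\qquad\text{if }n\le k. \tag{7}$$

**Claim 1.** $\Pr(R(A,i))\le10k^{-K}$.

*Proof.* Condition on any outcome of the first $i-1$ rounds for which $A$ is ready. The trials for round $i$ are the pairs $(\xi_i(z),\zeta_i(z))$, one for each vertex $z$.

*Expectations.* We have $e^{-y}\ge1-y+y^2/3$ for $y\in[0,1]$. So for $u\in A$ and any colour $c$,
$$p(u,c)\ge e^{-x_{i-1}-4\eta}\ge1-x_{i-1}+\frac{x^2}3-4\eta\ge1-x_i.$$
Given $\psi(u)=c$, the vertex $u$ escapes (a) with probability $p(u,c)$. Independently, it escapes (b) with probability $(1-x_i)/p(u,c)$. Hence, whatever its tentative colour, $u$ is dropped with probability exactly $x_i$. The number $X=\alpha_in$ of dropped vertices of $A$ thus has mean $x_in$.

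Call $u\in A$ *lost* if it is dropped or if another vertex of $A$ has the same tentative colour. Let $Y$ be the number of lost vertices. Then $\sigma_in\ge n-Y$.

To estimate $\mathbb EY$, suppose $n\le k$. Call $u\in A$ *promising* if $\varphi_{i-1}$ does not use $\psi(u)$ on $A\setminus\{u\}$. Exactly $\sigma_{i-1}n$ previously coloured vertices are promising.

Every non-solitary colour on $A$ occupies at least two vertices, so $\varphi_{i-1}$ uses at most $(1+\sigma_{i-1})n/2$ colours on $A$. As $n\le k$, each vertex of $A\cap U_{i-1}$ is promising with probability at least $(1-\sigma_{i-1})/2$.

A promising vertex $u$ is lost only if it is dropped or if another vertex of $A\cap U_{i-1}$ draws $\psi(u)$. Given $\psi(u)$, this has probability at most $x_i+\alpha_{i-1}n/k\le x_i+\alpha_{i-1}$. Therefore
$$\frac{\mathbb E(n-Y)}n\ge\Big(\sigma_{i-1}+\frac{\alpha_{i-1}(1-\sigma_{i-1})}2\Big)(1-x_i-\alpha_{i-1}).$$
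(This is trivial if the last factor is negative.)

*Concentration.* It suffices to show that $\Pr(|W-\mathbb EW|>\eta n)\le5k^{-K}$ for each $W\in\{X,Y\}$. Let $W_c$ be the number of vertices counted by $W$ that have tentative colour $c$, and put
$$\widehat W=\sum_c\min\{W_c,\,TM_A\}.$$

Changing the trial of a vertex $z\in U_{i-1}$ affects only the terms indexed by the old and new values of $\xi_i(z)$. Changing the trial of a vertex $z\notin U_{i-1}$ affects only the term indexed by $\varphi_{i-1}(z)$. So one trial changes $\widehat W$ by at most $2TM_A$.

For a certificate, take the trial of each counted vertex $u$. If $u$ is counted because another vertex has its tentative colour, take also the trial of one vertex responsible for this. Fixing these at most $2n$ trials ensures that no $W_c$ decreases. Lemma 4 gives
$$\Pr\big(|\widehat W-\mathbb E\widehat W|\ge\eta n/2\big)\le4\exp\!\Big(-\frac{\eta^2n}{6400\,T^2M_A^2}\Big)\le4k^{-K}.$$
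The last inequality uses $n\ge C\log k$ when $n\le\sqrt k$, and that $k$ is large when $n>\sqrt k$.

Since $A$ is ready, $W=\widehat W$ unless $F(A,i)$ occurs. That event is independent of the earlier rounds and has probability at most $k^{-K}$. In particular, $|\mathbb EW-\mathbb E\widehat W|\le nk^{-K}\le\eta n/2$. The required bound on $W$ follows. ∎

### 4.3 Repeated colours in small sets

This subsection concerns only the rows, not the way the process uses them.

A pair of distinct vertices *clashes* if it is not heavy and some colour occurs in both rows. A member of $\mathcal E$ is *dirty* if it contains a clashing pair. Put
$$\tau=\frac{xk}{10rT^2}.$$
The third bad event, $J(u)$, is that the vertex $u$ lies in more than $\tau$ dirty members of $\mathcal E$.

**Claim 2.** $\Pr(J(u))\le2k^{-K}$.

*Proof.* Let $Q_c$ count the members of $\mathcal E$ that contain $u$ and contain a non-heavy pair with $c$ in both rows. Put $M=\lceil\log^9k\rceil$ and
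$$Q=\min\Big\{D,\ \sum_c\min\{Q_c,M\}\Big\}.$$
Two rows share at most $T^2/k$ colours in expectation. By (1) and the choice of $\gamma$,
$$\mathbb EQ\le Dr^2T^2/k\le\tau/2.$$

Regard the individual variables $\xi_i(w)$ as trials. Changing one trial changes $Q$ by at most $2M$. Each contribution to a count $Q_c$ is witnessed by two trials, so $Q$ has certificates of size at most $2D$.

By (1) we have $r\le k^{2/3}$, and hence $k^2/(r^2D)\ge k^{1/3}/\log^2k$. Lemma 4 now gives
$$\Pr(Q>\tau)\le4\exp\!\Big(-\frac{\tau^2}{6400M^2D}\Big)\le k^{-K}.$$

The members of $\mathcal E$ containing $u$ cover at most $rD$ vertices. Their rows have at most $Tk\log^2k$ colour entries in total. By (5), with probability at least $1-k^{-K}$, every colour occurs fewer than $\ell=\lceil\log^3k\rceil$ times among these entries.

In that case $Q_c\le\ell^2\eta^{-1}\log^2k\le M$ for every $c$, because only non-heavy pairs contribute. The number of dirty members containing $u$ is then at most $Q$, and the claim follows. ∎

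Fix a linear order on $V(H)$. For a vertex $u$, consider the members of $\mathcal E$ that contain $u$ and also contain a clashing pair of vertices both preceding $u$. Let $Z(u)$ be the set of colours in the rows of those vertices of these members that precede $u$. Thus $Z(u)$ is determined by the rows of the vertices preceding $u$. If $J(u)$ does not occur, then $|Z(u)|\le\tau rT$.

Call $u$ *spoiled* if $|Z(u)|\le\tau rT$ and $\xi_i(u)\in Z(u)$ for some $i$. For $A\in\mathcal A$, the fourth bad event, $P(A)$, is that more than $x|A|$ vertices of $A$ are spoiled.

**Claim 3.** $\Pr(P(A))\le k^{-K}$.

*Proof.* Conditional on all earlier rows, a vertex is spoiled with probability at most $\tau rT^2/k=x/10$. Exposing the rows in order shows that any $j$ given vertices are all spoiled with probability at most $(x/10)^j$. With $n=|A|$ and $j=\lceil xn\rceil$, we obtain
$$\Pr(P(A))\le\binom nj\Big(\frac x{10}\Big)^j\le\Big(\frac e{10}\Big)^j\le e^{-xn}\le k^{-K}.\qquad∎$$

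### 4.4 Avoiding all bad events

Let $\Gamma$ be the graph on $V(H)$ in which two vertices are joined if they are adjacent in $H$ or lie in a common member of $\mathcal A$ or $\mathcal E$. Its maximum degree is at most $2k+k^2+rD<k^3$.

Assign a *centre* to each bad event. Events associated with $A\in\mathcal A$ are centred at an arbitrary vertex of $A$. The event $J(u)$ and the events associated with $N(u)$ are centred at $u$. Each vertex is the centre of at most $(k+1)(2T+1)+1\le k^2$ events.

By induction on $i$, the state of a vertex under $\varphi_i$ depends only on the rows within $H$-distance $i$ of it. Whether $u$ is spoiled, and whether $J(u)$ occurs, depend only on the rows within $\Gamma$-distance $1$ of $u$. So every bad event is determined by the rows within $\Gamma$-distance $T+1$ of its centre.

Each bad event is therefore mutually independent of all but at most $k^2\cdot k^{3(2T+2)}=k^{K-1}$ others. Since $4\cdot10k^{-K}\cdot k^{K-1}\le1$, the Local Lemma gives an outcome in which no bad event occurs. Fix such an outcome.

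### 4.5 The resulting colouring

**Every set is ready for every round.** We use induction on $i$. Inequality (6) holds at time $0$, since $\alpha_0=x_0=1$. Suppose it holds at time $i-1$ for all sets in $\mathcal A^*$. If $N(u)\in\mathcal A^*$, then
$$|N(u)\cap U_{i-1}|\le(x_{i-1}+\eta)(1+\eta)k\le(x_{i-1}+3\eta)k.$$
Otherwise $|N(u)|<C\log k\le xk$, and the same bound holds. The other condition for readiness holds because no event $F(A,j)$ occurs.

So every $A\in\mathcal A^*$ is ready for round $i$. As $R(A,i)$ does not occur, (6) and (7) hold at time $i$. This completes the induction.

**Solitary colours accumulate.** Fix $A\in\mathcal A$ and $i>T/2$, so that $x_{i-1}=x_i=x$. Write $\sigma=\sigma_{i-1}$ and $y=\sigma+(x-\eta)(1-\sigma)/2$. Note that $y\le\min\{1,\sigma+x/2\}$. By (6) and (7),
$$\begin{aligned}
\sigma_i&\ge y(1-2x-\eta)-\eta\\
&\ge\sigma+\frac{x(1-\sigma)}2-2x\sigma-x^2-\frac{5\eta}2\\
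&\ge\Big(1-\frac{5x}2\Big)\sigma+\frac x2-\frac{5x^2}4.
\end{aligned}$$
With $\sigma^*=\frac15-\frac x2$, this says that $\sigma^*-\sigma_i\le(1-\frac{5x}2)(\sigma^*-\sigma_{i-1})$. Iterating over the last $T/2$ rounds gives
$$\sigma^*-\sigma_T\le\Big(1-\frac{5x}2\Big)^{T/2}\le e^{-10/x}\le\frac x2.$$
Hence $\sigma_T\ge\frac15-x$. Also $\alpha_T\le2x$, by (6).

**Removing the spoiled vertices.** Let $\varphi$ be obtained from $\varphi_T$ by uncolouring every spoiled vertex. This is a proper partial colouring from the lists. For $A\in\mathcal A$, the event $P(A)$ does not occur, so under $\varphi$ we have
$$\operatorname{unc}(A)\le3x|A|,\qquad \operatorname{sol}(A)\ge(\tfrac15-2x)|A|.$$
Since $x=\varepsilon/3$, this proves (i).

For (ii), suppose that some $E\in\mathcal E$ contains two different monochromatic pairs under $\varphi$. Then $E$ contains two vertices $u'<u$, each with the same colour as an earlier vertex of $E$. Choose $w,w'\in E$ with
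$$w<u,\qquad w'<u',\qquad \varphi(w)=\varphi(u),\qquad \varphi(w')=\varphi(u').$$

The pair $\{w',u'\}$ is not heavy, because heavy pairs are edges of $H$. It therefore clashes, and both its vertices precede $u$. Hence $\varphi(u)=\varphi(w)\in Z(u)$. Since $J(u)$ does not occur, $|Z(u)|\le\tau rT$, and so $u$ is spoiled. This contradicts the fact that $\varphi$ colours $u$.

This proves (ii), and completes the proofs of Proposition 3 and of Theorems 1 and 2. ∎
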